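\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vphi}{{\varphi}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\wt}[1]{{\widetilde{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fractional caloric capacities with signed kernels]{Comparability and semiadditivity of fractional caloric capacities with signed kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $1/2\le s<1$, the $s$-fractional caloric capacity of Mateu and Prat is comparable to its version for positive measures and to a capacity defined by an $L^2$ estimate. In particular, it is countably semiadditive. We also prove that the Lipschitz caloric capacities, classical and fractional, are comparable to their versions for positive measures.
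\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the capacities that govern removable singularities for the fractional heat equation. They were introduced by Mateu and Prat \cite{MP}, following the work of Mateu, Prat and Tolsa \cite{MPT} on the classical heat equation. We work in $\R^{N+1}$, $N\ge1$, and write its points as $x=(x',t)$, with $x'\in\R^N$. For $1/2\le s\le1$, let
$$\Theta^s=(-\Delta)^s+\partial_t,$$
where the Laplacian acts on $x'$. The fundamental solution $P_s$ vanishes for $t\le0$, and for $t>0$ its spatial Fourier transform is $e^{-t|\xi|^{2s}}$. All distances in $\R^{N+1}$ are $s$-parabolic:
$$|x|=\max\big(|x'|,|t|^{1/2s}\big),\qquad B(x,r)=\{y:|x-y|\le r\}.$$
We write $\|\cdot\|_{*,p}$ for the corresponding BMO norm, and
$$\partial_t^\alpha f(x',t)=\int\frac{f(x',u)-f(x',t)}{|u-t|^{1+\alpha}}\,du,\qquad0<\alpha<1.$$

Let $1/2\le s<1$. The $s$-fractional caloric capacity of a compact set $E$ is $\gamma^s_\Theta(E)=\sup|\langle\nu,1\rangle|$, where $\nu$ ranges over the distributions supported on $E$ with
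\begin{equation}\label{def}
\|(-\Delta)^{s-\frac12}P_s*\nu\|_\infty\le1,\qquad\|\partial_t^{1-\frac1{2s}}P_s*\nu\|_{*,p}\le1.
\end{equation}
The second condition is omitted when $s=1/2$. Allowing only positive measures gives the smaller capacity $\gamma^s_{\Theta,+}(E)$.

Two more capacities come from the operator $T\nu=K*\nu$, where $K=(-\Delta)^{s-\frac12}P_s$ is homogeneous of degree $-d$, $d=N+2s-1$. Let $T^*$ be the operator with kernel $K(-x)$. Let $\Sigma(E)$ be the set of positive measures on $E$ such that $\mu(B(x,r))\le r^d$ for all $x$ and $r$. Denote by $\|T_\mu\|$ the supremum, over $\ve>0$, of the norms in $L^2(\mu)$ of the operators $f\mapsto(K\chi_{\{|x|>\ve\}})*(f\mu)$. We put
\begin{align*}
\wt\gamma^s_{\Theta,+}(E)&=\sup\{\mu(E):\mu\in\Sigma(E),\ \|T\mu\|_\infty\le1,\ \|T^*\mu\|_\infty\le1\},\\
\gamma^s_{\rm op}(E)&=\sup\{\mu(E):\mu\in\Sigma(E),\ \|T_\mu\|\le1\}.
\end{align*}

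For $s=1/2$, Mateu and Prat showed that the compact null sets of $\gamma_\Theta^{1/2}$ are the removable sets for bounded solutions, and that $\wt\gamma^{1/2}_{\Theta,+}\approx\gamma^{1/2}_{\rm op}$. They expected that $\gamma_\Theta^{1/2}\approx\gamma_{\Theta,+}^{1/2}$, as happens for analytic capacity \cite{T2}, Lipschitz harmonic capacity \cite{V} and the signed Riesz capacities \cite{P}. They also identified the difficulty. Those three results rest on $Tb$ theorems, which need information on both $T\nu$ and $T^*\nu$, and for a kernel that is not antisymmetric only the first is available.

The case $s=1/2$ is now settled. Hern\'andez, Mateu and Prat \cite{HMP1} proved that $\gamma^{1/2}_{\Theta,+}\approx\wt\gamma^{1/2}_{\Theta,+}$, and treated distributions for which both potentials are bounded. Mart\'in-Ag\"uera and Prat \cite{MAP} then proved that $\gamma^{1/2}_\Theta=\gamma^{1/2}_{\Theta,+}$. Their theorem applies, for every $s$, to the capacity defined by $\|P_s*\nu\|_\infty\le1$, and its proof uses equilibrium potentials for the nonnegative kernel $P_s$.

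For $s>1/2$ the capacity $\gamma^s_\Theta$ is of a different nature. Its kernel has mean zero on each horizontal hyperplane, so it changes sign. It is not a standard Calder\'on--Zygmund kernel either, since it jumps by a multiple of $|x'|^{-d}$ across $t=0$. In this range it was shown in \cite{MP} that $\gamma^s_\Theta$ is bounded by a multiple of the $d$-dimensional parabolic Hausdorff content, and is positive on sets of dimension larger than $d$. Variants in which BMO or a H\"older space replaces $L^\infty$ are characterized in \cite{HMP2}. Our main result is a characterization of $\gamma^s_\Theta$ itself.

\begin{theorem}\label{main}
Let $1/2\le s<1$. For every compact set $E\subset\R^{N+1}$,
$$\gamma^s_\Theta(E)\approx\gamma^s_{\Theta,+}(E)\approx\wt\gamma^s_{\Theta,+}(E)\approx\gamma^s_{\rm op}(E),$$
with constants depending only on $N$ and $s$.
\end{theorem}

To our knowledge, all three comparisons are new for every $s>1/2$. To state their consequences, define the capacity of a Borel set as the supremum over its compact subsets. Call a compact set $E$ \emph{$s$-removable} if the following holds: whenever the potential $f=P_s*\nu$ of a compactly supported distribution has finite norms in \eqref{def} and satisfies $\Theta^sf=0$ off $E$, it satisfies $\Theta^sf=0$ everywhere.

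\begin{coro}\label{cor}
Let $1/2\le s<1$.
\begin{itemize}
\item[(a)] For all Borel sets $E_1,E_2,\ldots$ we have $\gamma^s_\Theta\big(\bigcup_jE_j\big)\lesssim\sum_j\gamma^s_\Theta(E_j)$.
\item[(b)] The reflection $(x',t)\mapsto(x',-t)$ changes $\gamma^s_\Theta$ at most by a constant factor.
\item[(c)] A compact set $E$ is $s$-removable if and only if $\gamma^s_\Theta(E)=0$, and if and only if there is no nonzero $\mu\in\Sigma(E)$ with $\|T_\mu\|<\infty$.
\end{itemize}
\end{coro}

Part of the argument applies to Lipschitz solutions too. For $1/2<s\le1$, define $\Gamma_{\Theta^s}$ and $\Gamma_{\Theta^s,+}$ by replacing \eqref{def} with
\begin{equation}\label{deflip}
\|\nabla_{x'}P_s*\nu\|_\infty\le1,\qquad\|\partial_t^{\frac1{2s}}P_s*\nu\|_{*,p}\le1.
\end{equation}
For $s=1$ these are the Lipschitz caloric capacities of \cite{MPT}. For $s<1$ they were studied by Hern\'andez \cite{H}.

\begin{theorem}\label{lip}
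Let $1/2<s\le1$. Then $\Gamma_{\Theta^s}(E)\approx\Gamma_{\Theta^s,+}(E)$ for every compact set $E\subset\R^{N+1}$.
\end{theorem}

We do not prove that $\Gamma_{\Theta^s}$ is semiadditive. Theorem \ref{lip} reduces that problem, and the question in \cite{MPT} about the adjoint heat equation, to positive measures. The capacities of \cite{MP} with $s<1/2$ are not considered here.

The paper is organized as follows. Section \ref{sec-kernels} collects the kernel estimates. Section \ref{sec-loc} contains a localization theorem of Vitushkin type, the counterpart for all our kernels of \cite[Theorem 3.1]{MP}.

In Section \ref{sec-comp} we pass from distributions to positive measures. No $Tb$ theorem is used, and no symmetry or positivity of the kernel. If the positive capacity of $E$ is small, duality provides an adjoint potential of small mass which exceeds $1$ on $E$. We follow its regularizations from large to small scales, and stop when they come close to $1$. The main point is that the cost of correcting the potential to be exactly $1$ on the stopping balls is controlled by its mass.

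In Section \ref{sec-l2} we show that a bound for $T\mu$ alone implies $L^2(\mu)$ boundedness. The substitute for antisymmetry is the inequality $\operatorname{Re}\widehat K\ge0$. Because of the jump of $K$, the usual non-homogeneous $T1$ theorem \cite{NTV2} does not apply, so we prove the required estimate directly. Section \ref{sec-end} completes the proofs of Theorem \ref{main} and Corollary \ref{cor}.

Regarding notation, $a\lesssim b$ stands for $a\le Cb$, where $C$ depends only on $N$, $s$ and the constants in the hypotheses, and $a\approx b$ stands for $a\lesssim b\lesssim a$. If $B=B(x,r)$, then $\lambda B=B(x,\lambda r)$. Distributions are real. Since the kernels are real, allowing complex ones would not change the capacities.

\section{Preliminary estimates for the regularized kernels}\label{sec-kernels}

Until the end of Section \ref{sec-comp} we treat two cases together:
\begin{itemize}
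\item[(A)] $K=(-\Delta)^{s-\frac12}P_s$, $d=N+2s-1$, $1/2\le s<1$;
\item[(B)] $K=\nabla_{x'}P_s$, $d=N+1$, $1/2<s\le1$.
\end{itemize}
The class $\Sigma(E)$ refers to the corresponding value of $d$. A compactly supported distribution is \emph{admissible} if it satisfies \eqref{def} in case (A), or \eqref{deflip} in case (B). Put
$$D=N+2s,\qquad\delta_r(x',t)=(rx',r^{2s}t),\qquad r_k=10^k\quad(k\in\Z).$$
In both cases $D-1\le d<D$ and $K(\delta_rx)=r^{-d}K(x)$.

Let $\|F\|_{x,r}$ be the $C^2$ norm on $B(0,1)$ of the function $z\mapsto F(x+\delta_rz)$. A smooth function $\vphi$ is \emph{adapted} to $B(x,r)$ if it is supported there and $\|\vphi\|_{x,r}\lesssim1$. A distribution $\nu$ has \emph{$d$-growth} if
$$|\langle\nu,\vphi\rangle|\le r^d\|\vphi\|_{x,r}$$
for all $x,r$ and all smooth $\vphi$ supported on $B(x,r)$. Measures in $\Sigma(E)$ have $d$-growth. Conversely, if a positive measure on $E$ has $d$-growth, then a fixed multiple of it lies in $\Sigma(E)$.

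The BMO conditions enter only through the following known facts.

\begin{lemma}\label{known}
There is $c=c(N,s)>0$ with these properties.
\begin{itemize}
\item[(a)] If $\nu$ is admissible, then $c\nu$ has $d$-growth.
\item[(b)] If $E$ is compact, $\mu\in\Sigma(E)$ and $\|K*\mu\|_\infty\le1$, then $c\mu$ is admissible.
\end{itemize}
\end{lemma}

For case (A), see \cite[Lemmas 3.4, 7.3 and 7.4]{MP}. For case (B), see \cite[Lemma 3.2 and Section 4]{MPT} when $s=1$, and \cite[Sections 3 and 4]{HMP2} when $s<1$.

Let $\tau=\frac14\min(\frac13,d-N)$ if $d>N$, and $\tau=\frac1{12}$ if $d=N$. The jump of the kernel will be handled with the weight
$$w(x)=(1+|x'|)^{-N-4\tau}(1+|t|)^{-1-4\tau},\qquad w_k(x)=r_k^{-d}w(\delta_{1/r_k}x).$$
We have $w(x)\approx w(y)$ if $|x-y|\lesssim1$, and $w(\delta_{10}x)\approx w(x)$. Moreover,
$$w(x)\gtrsim(1+|x|)^{-D-1},\qquad\int w(x)(1+|x|)^{2\tau}dx<\infty.$$
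Tiling $\R^{N+1}$ by congruent boxes of diameter $r_k$, we deduce the following. If $\lambda$ is a positive measure with $\lambda(B(y,r_k))\le Mr_k^d$ for all $y\in\supp\lambda$, then
\begin{equation}\label{schur}
\int w_k(x-y)\Big(1+\frac{|x-y|}{r_k}\Big)^{2\tau}d\lambda(y)\lesssim M\qquad\text{for all }x.
\end{equation}

Fix a smooth even function $\eta\ge0$, supported on $B(0,3/4)$ and positive on $B(0,1/2)$, with $\int\eta=1$ and $\widehat\eta\ge0$. The convolution of a suitable even bump with itself will do. Put
$$\eta_k(x)=r_k^{-D}\eta(\delta_{1/r_k}x),\qquad K_k=K*\eta_k,\qquad L_k=K_k-K_{k+1}.$$
Then $K_k(x)=r_k^{-d}K_0(\delta_{1/r_k}x)$.

\begin{lemma}\label{kernel}
For $|\alpha|\le2$ and $1\le\ve\le10$,
$$|\partial^\alpha K_0(x)|\lesssim(1+|x|)^{-d},\qquad|\partial^\alpha L_0|\lesssim w,\qquad|K_0-K\chi_{\{|x|>\ve\}}|\lesssim w.$$
\end{lemma}

\begin{proof}
Let $\alpha$ be any multi-index. For $t>0$, the spatial Fourier transform of $\partial^\alpha K$ is $m(\xi)e^{-t|\xi|^{2s}}$, where $m$ is smooth off the origin and homogeneous of some degree $\kappa\ge d-N+|\alpha|$, with equality if $\alpha=0$. Decompose $m$ smoothly into pieces supported where $|\xi|\approx2^l$. Integrating by parts, the $l$-th piece contributes at most $C_M2^{l(N+\kappa)}(1+2^l|x|)^{-M}$, for every $M$. Summing over $l\in\Z$ gives $|K(x)|\lesssim|x|^{-d}$ and
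\begin{equation}\label{derK}
|\partial^\alpha K(x)|\le C_\alpha|x|^{-d-|\alpha|}\qquad\text{if }|x|\ge1,\ t\ne0.
\end{equation}
Since $d<D$, the first estimate of the lemma follows by placing the derivatives on $\eta$.

Consider the strip $|t|\le20^{2s}$. If $d>N$, then $(1+|x|)^{-d}\lesssim w(x)$ there, which gives the other two estimates. If $d=N$, then $K=P_{1/2}$ is the Poisson kernel, and we use in addition that $|K(x)|\lesssim|t||x'|^{-N-1}$.

If $|t|>20^{2s}$, then $B(x,10)$ does not meet $\{t=0\}$. Since $\eta_0$ and $\eta_1$ are even and have integral $1$, Taylor's formula and \eqref{derK} give, for $j=0,1$,
$$|\partial^\alpha(K_j-K)(x)|\lesssim|x|^{-d-2}\le|x|^{-D-1}\lesssim w(x).\qedhere$$
\end{proof}

By scaling,
\begin{equation}\label{Ln}
|L_n(x)|\lesssim w_n(x),\qquad|L_n(x)-L_n(y)|\lesssim\frac{|x-y|}{r_n}\,w_n(x)\quad\text{if }|x-y|\le10r_n.
\end{equation}
This yields a H\"ormander condition.

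\begin{lemma}\label{horm}
If $\mu\in\Sigma(E)$, $n\in\Z$ and $|y-z|\le r$, then
$$\int_{|x-y|>2r}|K_n(x-y)-K_n(x-z)|\,d\mu(x)\lesssim1.$$
The same holds for the kernel $K_n(-x)$.
\end{lemma}

\begin{proof}
Write $K_n=\sum_{l\ge n}L_l$ and use \eqref{Ln} and \eqref{schur}. A term with $r_l\ge r$ contributes at most $Cr/r_l$. A term with $r_l<r$ contributes at most $C(r_l/r)^{2\tau}$, because $|x-y|>r$ and $|x-z|>r$ on the domain of integration.
\end{proof}

\section{Localization of the regularized potentials}\label{sec-loc}

In this section and the next, $\Phi:\R^{N+1}\to\R^m$ is any bounded smooth function such that, with $\Phi_k(x)=r_k^{-d}\Phi(\delta_{1/r_k}x)$,
\begin{equation}\label{Phi}
|\partial^\alpha(\Phi_0-\Phi_1)|\lesssim w\qquad\text{for }|\alpha|\le2.
\end{equation}
We write $\Psi_k=\Phi_k-\Phi_{k+1}$, so that $\Phi_k=\sum_{n\ge k}\Psi_n$. By Lemma \ref{kernel}, examples are $\Phi=K_0$ and the pair $\Phi=(K_0,\eta)$. We consider compactly supported distributions $\nu$ such that
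\begin{equation}\label{hyp}
\nu\text{ has $d$-growth}\qquad\text{and}\qquad\sup_{k\in\Z}\|\Phi_k*\nu\|_\infty\le1.
\end{equation}

\begin{theorem}\label{loc}
Let $\nu$ satisfy \eqref{hyp}, and let $\vphi$ be adapted to $B(x,r_{k+1})$. Then
\begin{equation}\label{loc1}
|(\Phi_n-\Phi_k)*(\vphi\nu)(y)|\lesssim r_k^d\,w_k(y-x)\qquad\text{for all }n\le k\text{ and all }y.
\end{equation}
Moreover, $\sup_{n\in\Z}\|\Phi_n*(\vphi\nu)\|_\infty\lesssim1$.
\end{theorem}

\begin{proof}
By translation and scaling we may take $x=0$ and $k=0$. We have
$$(\Phi_n-\Phi_0)*(\vphi\nu)(y)=\vphi(y)\,(\Phi_n-\Phi_0)*\nu(y)+\sum_{n\le l<0}\langle\nu,F_l\rangle,$$
where $F_l=(\vphi-\vphi(y))\Psi_l(y-\cdot)$. The first term has modulus at most $2|\vphi(y)|\lesssim w(y)$.

Fix $l<0$ and put $r=r_l$. We write $F_l=\int F_l\,\eta_l(\cdot-z)\,dz$ and apply the growth condition for each $z$. This gives
$$|\langle\nu,F_l\rangle|\lesssim r^{d-D}\int\|F_l\|_{z,r}\,dz\lesssim\int\|\vphi-\vphi(y)\|_{z,r}\;r^{d-D}w_l(y-z)\,dz.$$
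Since $\|\vphi-\vphi(y)\|_{z,r}\lesssim\min(1,r+|y-z|)\le(r+|y-z|)^\tau$, the last integral is at most $Cr^\tau$. If $|y|\le30$, this is at most $Cr^\tau w(y)$.

If $|y|>30$, then $\vphi(y)=0$ and only the points with $|z|\le11$ contribute. With $y=(y',t)$ and $z=(z',u)$, the integral is at most a constant times
$$\int_{|z'|\le11}\frac{r^{4\tau}\,dz'}{(r+|y'-z'|)^{N+4\tau}}\cdot\int_{|u|\le11^{2s}}\frac{r^{8s\tau}\,du}{(r^{2s}+|t-u|)^{1+4\tau}}.$$
Both factors are bounded. The first is at most $Cr^{4\tau}|y'|^{-N-4\tau}$ if $|y'|>30$, and the second is at most $Cr^{4\tau}|t|^{-1-4\tau}$ if $|t|>30^{2s}$. At least one of these conditions holds, so again $|\langle\nu,F_l\rangle|\lesssim r^\tau w(y)$. Summing over $l$ proves \eqref{loc1}.

For $l\ge0$, the growth condition gives $\|\Psi_l*(\vphi\nu)\|_\infty\lesssim r_l^{-d}$. Together with \eqref{loc1}, this proves the last assertion.
\end{proof}

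\section{Comparability with the capacities defined by positive measures}\label{sec-comp}

Our goal here is the following theorem. It implies Theorem \ref{lip} and the first comparison in Theorem \ref{main}.

\begin{theorem}\label{comp}
Let $\nu$ be a distribution supported on a compact set $E$ and satisfying \eqref{hyp}. Then there is a positive measure $\mu$ on $E$ such that
$$\sup_{k\in\Z}\|\Phi_k*\mu\|_\infty\le1\qquad\text{and}\qquad\mu(E)\gtrsim|\langle\nu,1\rangle|.$$
\end{theorem}

We begin with a covering lemma for finite sums of the form
\begin{equation}\label{phi}
\phi(x)=\sum_jv_j\cdot\Phi_{k_j}(y_j-x),\qquad v_j\in\R^m,\ y_j\in\R^{N+1},\ k_j\in\Z.
\end{equation}
Let $\sigma$ be the sum of the point masses $|v_j|$ at the points $y_j$, so that $\|\sigma\|=\sum_j|v_j|$. For $k\in\Z$ define
\begin{gather*}
g_k(x)=1-\sum_jv_j\cdot\Phi_{\max(k,k_j)}(y_j-x),\qquad\theta_k(x)=\frac{\sigma(B(x,r_k))}{r_k^d},\\
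p_k=w_k*\sigma,\qquad q_k=\sum_{n\ge k}\frac{r_k}{r_n}\,p_n.
\end{gather*}
Thus $g_k$ is $1-\phi$ regularized at scale $r_k$. We have $p_{k+1}\lesssim p_k\le q_k$ and
$$g_{n+1}-g_n=\sum_{j:\,k_j\le n}v_j\cdot\Psi_n(y_j-\cdot).$$
Let $n\ge k$. By \eqref{Phi}, this function is $O(p_n(x))$ on $B(x,r_{k+1})$. Its derivatives of orders one and two, rescaled to that ball, are $O(p_n(x)r_k/r_n)$. Summing over $n\ge k$, we find a constant $C_0$ such that
\begin{equation}\label{osc}
|g_{k+1}(x)-g_k(x)|+\|g_k-g_k(x)\|_{x,r_{k+1}}\le C_0\,q_k(x).
\end{equation}

\begin{lemma}\label{cover}
Suppose that $\phi>1$ on the nonempty compact set $E$. Then there are finitely many pairwise disjoint balls $B_i=B(x_i,r_{n_i})$ such that $E\subset\bigcup_i4B_i$ and
$$\sum_ir_{n_i}^d\big(|g_{n_i}(x_i)|+q_{n_i}(x_i)\big)\lesssim\|\sigma\|.$$
\end{lemma}

\begin{proof}
\emph{Step 1: the stopping scale.} Put $A=C_0/(1-10^{-\tau})$, and let $A'>0$ be a constant to be fixed in Step 2. For $x$ in $Z=E\cup\supp\sigma$, let $k(x)$ be the largest integer $k$ such that
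\begin{equation}\label{stop}
g_k(x)\le A\,q_k(x)+A'\,\theta_k(x),
\end{equation}
and put $r(x)=r_{k(x)}$.

As $k\to+\infty$ we have $g_k\to1$ and $q_k,\theta_k\to0$ uniformly. For $k\le\min_jk_j$ we have $g_k=1-\phi$, which is negative on $E$. At each of the finitely many points of $\supp\sigma$ we have $\theta_k\to\infty$ as $k\to-\infty$. Hence $k(x)$ is well defined and takes finitely many values on $Z$.

If $n>k(x)$, then $g_n(x)>Aq_n(x)+A'\theta_n(x)\ge0$. So \eqref{osc} gives, for such $n$,
\begin{equation}\label{harnack}
10^{-\tau}\le\frac{g_{n+1}(x)}{g_n(x)}\le10^\tau,\qquad g_n\le2g_n(x)\ \text{ on }B(x,r_n).
\end{equation}

\emph{Step 2: an estimate at the stopping scale.} Let $\sigma_k$ be the restriction of $\sigma$ to $\{y:k(y)\ge k\}$. We claim that, for $x\in Z$ and $k=k(x)$,
\begin{equation}\label{claim}
|g_k(x)|+q_k(x)\lesssim\theta_k(x)+w_k*\sigma_k(x).
\end{equation}
Put $h=g_{k+1}(x)>0$. Until $A'$ is fixed, the constants $C$ do not depend on it. Since $Aq_{k+2}(x)\le g_{k+2}(x)\le10h$,
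\begin{equation}\label{qk}
q_k(x)=p_k(x)+\frac{p_{k+1}(x)}{10}+\frac{q_{k+2}(x)}{100}\le Cp_k(x)+\frac h{10A}.
\end{equation}

Take $y\in\supp\sigma$ with $k(y)<k$. Let $n$ be the least integer with $n>k$ and $r_n\ge|x-y|$. Applying \eqref{harnack} first at $y$ and then at $x$, we get
$$A'\theta_k(y)\le g_k(y)\le\Big(\frac{r_n}{r_k}\Big)^\tau g_n(y)\le2\Big(\frac{r_n}{r_k}\Big)^\tau g_n(x)\le Ch\Big(1+\frac{|x-y|}{r_k}\Big)^{2\tau}.$$
Therefore \eqref{schur} applies to $d\lambda(y)=(1+|x-y|/r_k)^{-2\tau}d(\sigma-\sigma_k)(y)$ with $M=Ch/A'$. It gives
$$p_k(x)\le w_k*\sigma_k(x)+Ch/A'.$$
We insert this in \eqref{qk} and fix $A'$ so large that
\begin{equation}\label{qk2}
q_k(x)\le C\,w_k*\sigma_k(x)+\frac h{4A}.
\end{equation}
By \eqref{osc}, \eqref{stop} and \eqref{qk2},
$$h\le g_k(x)+C_0q_k(x)\le2Aq_k(x)+A'\theta_k(x)\le C\,w_k*\sigma_k(x)+\frac h2+A'\theta_k(x).$$
Thus $h$ is bounded by a multiple of the right side of \eqref{claim}. By \eqref{qk2} the same is true of $q_k(x)$, and hence of $|g_k(x)|\le h+C_0q_k(x)$. This proves the claim.

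\emph{Step 3: choice of the balls.} Let
$$Z'=\{x\in Z:\ |x-y|>r(y)\text{ for every }y\in Z\text{ with }r(y)>r(x)\}.$$
From any $z\in Z\setminus Z'$ we can move to a point $y\in Z$ with $r(y)\ge10r(z)$ and $|z-y|\le r(y)$. After finitely many moves we reach $Z'$. Summing a geometric series, we see that the balls $B(x,2r(x))$, $x\in Z'$, cover $Z$.

Among the balls $B(x,r(x))$, $x\in Z'$, select a maximal disjoint family, taking larger radii first. It is finite, since $Z$ is bounded and the radii are bounded below. Denote its members by $B_i=B(x_i,r_{n_i})$, with $n_i=k(x_i)$. Every ball $B(x,r(x))$ with $x\in Z'$ meets some $B_i$ whose radius is at least $r(x)$. Hence $Z\subset\bigcup_i4B_i$.

It remains to sum \eqref{claim}. By disjointness, $\sum_ir_{n_i}^d\theta_{n_i}(x_i)\le\|\sigma\|$. For the other term,
$$\sum_ir_{n_i}^d\,w_{n_i}*\sigma_{n_i}(x_i)=\int\sum_{n\le k(y)}\ \sum_{i:\,n_i=n}r_n^d\,w_n(x_i-y)\,d\sigma(y).$$
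The points $x_i$ with $n_i=n$ are $r_n$-separated. If $n<k(y)$, they also satisfy $|x_i-y|>r(y)$, because they lie in $Z'$. By \eqref{schur}, the innermost sum is at most $C(r_n/r(y))^{2\tau}$ for every $n\le k(y)$. So the integrand is bounded, and the lemma follows.
\end{proof}

\begin{lemma}\label{dual}
Let $\nu$ and $E$ be as in Theorem \ref{comp}, and let $\phi$ be as in \eqref{phi}. If $\phi>1$ on $E$, then $|\langle\nu,1\rangle|\le C_1\|\sigma\|$, where $C_1$ does not depend on $\nu$, $E$ or $\phi$.
\end{lemma}

\begin{proof}
Order the balls of Lemma \ref{cover} by nonincreasing radius. Take $\psi_i$ adapted to $10B_i$, with $0\le\psi_i\le1$ and $\psi_i=1$ on $5B_i$. Following Harvey and Polking \cite{HP}, put
$$\vphi_i=\psi_i\prod_{l<i}(1-\psi_l).$$
Then $\sum_i\vphi_i=1$ near $E$. For each $n$, the balls $10B_l$ with $n_l=n$ have bounded overlap. So the derivatives of the product are controlled by geometric series, and $\vphi_i$ is adapted to $10B_i$.

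Fix $i$ and write $k=n_i$. Since
$$1-\phi=g_k-\sum_{j:\,k_j<k}v_j\cdot(\Phi_{k_j}-\Phi_k)(y_j-\cdot),$$
we have
$$|\langle\nu,\vphi_i(1-\phi)\rangle|\le|\langle\nu,\vphi_ig_k\rangle|+\sum_{j:\,k_j<k}|v_j|\,|(\Phi_{k_j}-\Phi_k)*(\vphi_i\nu)(y_j)|.$$
By the growth condition and \eqref{osc}, the first term is at most $Cr_k^d(|g_k(x_i)|+q_k(x_i))$. By \eqref{loc1}, the second is at most $Cr_k^dp_k(x_i)$. Summing over $i$ and using Lemma \ref{cover}, we obtain $|\langle\nu,1-\phi\rangle|\lesssim\|\sigma\|$. Finally, $|\langle\nu,\phi\rangle|\le\|\sigma\|$ by \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
We may assume that $M=|\langle\nu,1\rangle|/(2C_1)$ is positive. The functions \eqref{phi} with $\sum_j|v_j|\le M$ form a convex subset $\mathcal G$ of $C(E)$. By Lemma \ref{dual}, it does not meet the open convex set $\{f\in C(E):f>1\}$. The Hahn--Banach theorem gives a nonzero measure $\mu_0$ on $E$ such that
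$$\int\phi\,d\mu_0\le\int f\,d\mu_0\qquad\text{for all }\phi\in\mathcal G\text{ and all }f>1.$$
The right side is bounded below, so $\mu_0$ is positive, and we normalize it to have mass $1$. Then $\int\phi\,d\mu_0\le1$ on $\mathcal G$. Taking sums with a single term, we get $M|\Phi_k*\mu_0(y)|\le1$ for all $k$ and $y$. The measure $\mu=M\mu_0$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip} and of $\gamma^s_\Theta\approx\gamma^s_{\Theta,+}$]
Let $\nu$ be admissible and supported on $E$, and take $\Phi=(K_0,\eta)$. We have $\|K_k*\nu\|_\infty\le\|K*\nu\|_\infty\le1$. The last component of $\Phi_k*\nu$ is bounded by Lemma \ref{known}(a). So a fixed multiple of $\nu$ satisfies \eqref{hyp}.

Let $\mu$ be the measure given by Theorem \ref{comp}. Since $\eta\gtrsim1$ on $B(0,1/2)$, the bound for the last component of $\Phi_k*\mu$ yields $\mu(B(x,r))\lesssim r^d$. Letting $k\to-\infty$ in the other components gives $\|K*\mu\|_\infty\le1$. By Lemma \ref{known}(b), a fixed multiple of $\mu$ is admissible, and $\mu(E)\gtrsim|\langle\nu,1\rangle|$. The opposite inequality between the capacities is trivial.
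\end{proof}

\begin{rem}
With $s=1/2$ and $d=N$, Theorem \ref{comp} also applies to the regularized Riesz kernel of $\R^{N+1}$. This gives another proof of Volberg's theorem \cite{V} that Lipschitz harmonic capacity is comparable to its positive version. The argument uses that $\nu$ is real, and it does not cover analytic capacity.
\end{rem}

\section{$L^2$ boundedness without conditions on the adjoint}\label{sec-l2}

From now on we are in case (A). This section is devoted to the next result.

\begin{theorem}\label{l2}
Let $E$ be compact and $\mu\in\Sigma(E)$. If $\|T\mu\|_\infty\le1$, then $\|T_\mu\|\lesssim1$.
\end{theorem}

Inner products and unlabelled norms of functions are those of the real space $L^2(\mu)$, and we assume $\mu\neq0$. Fix $n_0\in\Z$ and put
$$Uf=K_{n_0}*(f\mu),\qquad\Lambda=\|U\|_{L^2(\mu)\to L^2(\mu)}.$$
The kernel is bounded, so $\Lambda<\infty$. By Lemma \ref{kernel}, \eqref{schur} and Schur's test,
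\begin{equation}\label{trunc}
\big\|Uf-(K\chi_{\{|x|>\ve\}})*(f\mu)\big\|\lesssim\|f\|\qquad\text{if }r_{n_0}\le\ve\le r_{n_0+1}.
\end{equation}
It is therefore enough to prove that
\begin{equation}\label{goal}
\Lambda\lesssim(1+\Lambda)^{1/2}
\end{equation}
uniformly in $n_0$. We need three lemmas. The first is the source of the square root.

\begin{lemma}\label{bmo}
Let $b=U1$ or $b=U^*1$. For every ball $B$,
$$\inf_{a\in\R}\int_B|b-a|^2d\mu\lesssim(1+\Lambda)\,\mu(\tfrac52B).$$
\end{lemma}

\begin{proof}
Since $|U1|\le1$, only $U^*1$ needs an argument. The Fourier transform of $K$ in all the variables is the locally integrable function
$$\widehat K(\xi,\omega)=\frac{|\xi|^{2s-1}}{|\xi|^{2s}+i\omega},$$
whose real part is nonnegative. Hence, for real $f$,
$$\langle Uf,f\rangle=(2\pi)^{-N-1}\int\operatorname{Re}\widehat K\;\widehat{\eta_{n_0}}\;|\widehat{f\mu}|^2\ge0.$$
So $U+U^*$ is a nonnegative self-adjoint operator of norm at most $2\Lambda$.

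Take $\vphi$ adapted to $\frac52B$, with $0\le\vphi\le1$ and $\vphi=1$ on $2B$. Theorem \ref{loc}, with $\Phi=K_0$, gives $|U\vphi|\lesssim1$. Consequently
$$\|(U+U^*)\vphi\|^2\le2\Lambda\,\langle(U+U^*)\vphi,\vphi\rangle=4\Lambda\,\langle U\vphi,\vphi\rangle\lesssim\Lambda\,\mu(\tfrac52B),$$
and so $\int_B|U^*\vphi|^2d\mu\lesssim(1+\Lambda)\mu(\frac52B)$. By Lemma \ref{horm}, the oscillation of $U^*(1-\vphi)$ on $B$ is bounded.
\end{proof}

\subsection{A smooth martingale}
We follow the usual plan of a $T1$ theorem, with a paraproduct and a Carleson embedding. In place of dyadic martingales we use approximations of the identity of Coifman's type (see \cite{DJS}). We realize them by observing a point through noise, much as in stochastic localization \cite{E}.

Let $\zeta_l$, $l\in\Z$, be independent random vectors with densities $\eta_l$. Take the product of their probability space with $(\supp\mu,\mu)$, and let $X$ be the projection onto $\supp\mu$. We write $\EE$ for the integral over this finite measure space, and $\EE_x$ for the expectation with $X=x$ fixed. Put
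$$Y_k=X+\sum_{l\le k}\zeta_l.$$
Then $|Y_k-X|<r_k$. The vector $Y_k-X$ has a smooth even density $\rho_k=\eta_k*\rho_{k-1}$, and $\rho_k(x)=r_k^{-D}\rho_0(\delta_{1/r_k}x)$.

The $\sigma$-algebras $\mathcal F_k$ generated by $Y_k,Y_{k+1},\ldots$ decrease as $k$ grows. For $f\in C(\supp\mu)$,
$$\EE[f(X)\,|\,\mathcal F_k]=f_k(Y_k),\qquad f_k=\frac{\rho_k*(f\mu)}{\rho_k*\mu},$$
where $f_k=0$ if the denominator vanishes. Define
$$\Delta_kf=f_k(Y_k)-f_{k+1}(Y_{k+1}),\qquad S_kf(x)=\EE_xf_k(Y_k)=\rho_k*f_k(x).$$

Fix $f,g\in C(\supp\mu)$ with $\|f\|=\|g\|=1$. For $x\in\supp\mu$ set
$$\alpha_k(x)=\big(\EE_x|\Delta_kf|^2+\EE_x|\Delta_kg|^2\big)^{1/2},\qquad\beta_k=\sum_{l\ge k}\Big(\frac{r_k}{r_l}\Big)^\tau\alpha_l.$$
Then $\alpha_k\le\beta_k$ and $\beta_{k+1}\lesssim\beta_k$. By Young's inequality and the orthogonality of martingale differences,
\begin{equation}\label{square}
\sum_k\|\beta_k\|^2\lesssim\sum_k\|\alpha_k\|^2\le2.
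\end{equation}
Also, $\int|\rho_k(u-x)-\rho_k(u-z)|\,du\lesssim|x-z|/r_k$. By Cauchy--Schwarz, if $H$ is a bounded function of $(Y_k,Y_{k+1})$, then
\begin{equation}\label{tv}
|\EE_xH-\EE_zH|\lesssim\Big(\frac{|x-z|}{r_k}\Big)^{1/2}\big(\EE_xH^2+\EE_zH^2\big)^{1/2}.
\end{equation}
Finally, let $c_n(y)$ be the Lebesgue mean of $g_{n+1}$ over $B(y,r_n)$.

\begin{lemma}\label{holder}
Let $G=S_kg$ or $G=S_{k+1}g$, and let $x,z\in\supp\mu$. Then
\begin{itemize}
\item[(a)] $|G(x)-c_{k+1}(y)|\lesssim\beta_k(x)$ if $|x-y|\le3r_{k+1}$;
\item[(b)] $|G(x)-G(z)|\lesssim(|x-z|/r_k)^\tau\,(\beta_k(x)+\beta_k(z))$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $X=x$ and $Y_n$, the density of $Y_{n+1}$ is $\eta_{n+1}(\cdot-Y_n)$, which is at least a constant times $r_n^{-D}$ on $B(x,4r_n)$. Hence, if $|x-y|\le3r_n$, Jensen's inequality gives $\EE_x|g_n(Y_n)-c_n(y)|^2\lesssim\alpha_n(x)^2$. For such $y$ and for $k\le n$, it follows that
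\begin{equation}\label{chain}
\big(\EE_x|g_k(Y_k)-c_n(y)|^2\big)^{1/2}\lesssim\sum_{l=k}^n\alpha_l(x)\le\Big(\frac{r_n}{r_k}\Big)^\tau\beta_k(x).
\end{equation}
The left side dominates $|S_kg(x)-c_n(y)|$. Since $\beta_{k+1}\lesssim\beta_k$, this proves (a) for both choices of $G$.

For the same reason it suffices to prove (b) for $G=S_kg$. If $|x-z|>r_k$, take the least $n$ with $r_n\ge|x-z|$, and apply \eqref{chain} at $x$ and at $z$, with $y=x$. If $|x-z|\le r_k$, apply \eqref{tv} to $H=g_k(Y_k)-c_k(x)$, and then \eqref{chain} with $n=k$.
\end{proof}

\begin{lemma}\label{carleson}
If $b=U1$ or $b=U^*1$, then
$$\sum_k\EE\big[c_{k+1}(Y_{k+1})^2\,|\Delta_kb|^2\big]\lesssim1+\Lambda.$$
\end{lemma}

\begin{proof}
We first show that, for every open set $\Omega$,
\begin{equation}\label{open}
\sum_k\EE\big[|\Delta_kb|^2\,\chi_{\{B(Y_{k+1},3r_{k+1})\subset\Omega\}}\big]\lesssim(1+\Lambda)\,\mu(\Omega).
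\end{equation}
By monotone convergence we may assume that $\Omega$ is bounded. Let $\kappa$ be the largest $n$ with $B(Y_n,3r_n)\subset\Omega$, or $-\infty$ if there is none. The event $\{\kappa=n\}$ belongs to $\mathcal F_n$. On this event $Y_n$ lies in
$$\Omega_n=\{y:3r_n<\dist(y,\Omega^c)\le40r_n\}.$$
By orthogonality, the left side of \eqref{open} is at most
$$\sum_n\EE\big[|b(X)-b_n(Y_n)|^2\chi_{\{\kappa=n\}}\big]\le\sum_n\int_{\Omega_n}\int|b(x)-b_n(y)|^2\rho_n(y-x)\,d\mu(x)\,dy.$$
The number $b_n(y)$ is the constant that minimizes the inner integral. By Lemma \ref{bmo}, that integral is at most $C(1+\Lambda)r_n^{-D}\mu(B(y,\frac52r_n))$. By Fubini's theorem, the sum is at most
$$C(1+\Lambda)\sum_n\mu\{x:r_n/2<\dist(x,\Omega^c)\le43r_n\}\lesssim(1+\Lambda)\,\mu(\Omega).$$
This proves \eqref{open}.

The function $g^*=\sup_n\rho_n*|g_n|$ is lower semicontinuous. On $\supp\mu$ it satisfies $g^*(x)\le\EE_x\sup_n|g_n(Y_n)|$, so $\|g^*\|\le2$ by Doob's inequality. Since $\rho_{n+1}\gtrsim r_n^{-D}$ on $B(0,4r_n)$, there is $C$ such that $|c_n(y)|\le Cg^*(x)$ for all $x\in B(y,3r_n)$. Thus $|c_n(y)|>\lambda$ implies $B(y,3r_n)\subset\{Cg^*>\lambda\}$. We apply \eqref{open} to these open sets and integrate against $2\lambda\,d\lambda$.
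\end{proof}

\subsection{Proof of Theorem \ref{l2}}
As $k\to-\infty$, $S_kf\to f$ uniformly on $\supp\mu$. As $k\to+\infty$, $S_kf$ tends uniformly to the $\mu$-mean of $f$, by \eqref{tv} and because $\int S_kf\,d\mu=\int f\,d\mu$. The same holds for $g$. We telescope the sequence $\langle US_kf,S_kg\rangle$, use that $(S_k-S_{k+1})f(x)=\EE_x\Delta_kf$, and recall that $|U1|\le1$. This gives
$$|\langle Uf,g\rangle|\le1+\sum_k\big|\EE[\Delta_kf\;U^*S_kg(X)]\big|+\sum_k\big|\EE[\Delta_kg\;US_{k+1}f(X)]\big|.$$
The roles of $f$ and $g$ are symmetric. So \eqref{goal} will follow if we show that
\begin{equation}\label{sum}
\sum_k\big|\EE[\Delta_kf\;VG(X)]\big|\lesssim(1+\Lambda)^{1/2},
\end{equation}
where $V$ is $U$ or $U^*$, and $G$ stands for $S_kg$ or $S_{k+1}g$.

Split $U=U_k+U^k$, where $U_k$ has kernel $\sum_{n_0\le n<k}L_n$ and $U^k$ has kernel $\sum_{n\ge\max(k,n_0)}L_n$. Split $U^*$ in the same way, with the reflected kernels. Note that $|U_k1|\le2$. Put $b=V1$ and $c=c_{k+1}(Y_{k+1})$. Treating $c$ as a constant when the operators act, we have
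\begin{equation}\label{four}
VG=c\,b+V^k(G-c)+(V_kG-G\,V_k1)+(G-c)\,V_k1.
\end{equation}
Let $I_k$, $II_k$, $III_k$, $IV_k$ be the contributions of these four terms to $\EE[\Delta_kf\,VG(X)]$. We shall use the operators
$$W_nh(x)=\int w_n(x-z)\Big(1+\frac{|x-z|}{r_n}\Big)^\tau h(z)\,d\mu(z).$$
By \eqref{schur}, $W_n1\lesssim1$ and the $W_n$ are uniformly bounded on $L^2(\mu)$.

\emph{The term $I_k$.} The variable $c\,\Delta_kf$ is $\mathcal F_k$-measurable, and its conditional expectation given $\mathcal F_{k+1}$ is zero. Hence $I_k=\EE[\Delta_kf\,c\,\Delta_kb]$. Cauchy--Schwarz and Lemma \ref{carleson} give $\sum_k|I_k|\lesssim(1+\Lambda)^{1/2}$.

By \eqref{square}, it now suffices to bound each of the other three terms by $C\|\beta_k\|^2$.

\emph{The term $II_k$.} The variable $V^k(G-c)(Y_{k+1})$ is $\mathcal F_{k+1}$-measurable, so subtracting it does not change $II_k$. Lemma \ref{holder} gives
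$$|G(z)-c|\lesssim\Big(1+\frac{|X-z|}{r_k}\Big)^\tau(\beta_k(X)+\beta_k(z)).$$
Since $|X-Y_{k+1}|\le10r_k$, we deduce from \eqref{Ln} that
$$|V^k(G-c)(X)-V^k(G-c)(Y_{k+1})|\lesssim\sum_{n\ge k}\Big(\frac{r_k}{r_n}\Big)^{1-\tau}(\beta_k+W_n\beta_k)(X).$$
Thus $|II_k|\lesssim\|\alpha_k\|\,\|\beta_k\|$.

\emph{The term $III_k$.} By \eqref{Ln} and Lemma \ref{holder}(b),
\begin{align*}
|V_kG(x)-G(x)V_k1(x)|&\lesssim\sum_{n<k}\int w_n(x-z)\,|G(z)-G(x)|\,d\mu(z)\\
&\lesssim\sum_{n<k}\Big(\frac{r_n}{r_k}\Big)^\tau(\beta_k+W_n\beta_k)(x).
\end{align*}
Thus $|III_k|\lesssim\|\alpha_k\|\,\|\beta_k\|$.

\emph{The term $IV_k$.} We have $IV_k=\int F\,V_k1\,d\mu$, where $F(x)=\EE_x[\Delta_kf\,(G(x)-c)]$. By Lemma \ref{holder}(a), $|F|\lesssim\beta_k^2$. This settles the case $V=U$, because $|U_k1|\le2$.

For $V=U^*$ we need the estimate
\begin{equation}\label{F}
|F(x)-F(z)|\lesssim\Big(\frac{|x-z|}{r_k}\Big)^\tau\big(\beta_k(x)^2+\beta_k(z)^2\big),\qquad x,z\in\supp\mu.
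\end{equation}
It is clear if $|x-z|>r_k$. Otherwise, freeze $x$ and put $H=\Delta_kf\,(G(x)-c)$. Under both $\EE_x$ and $\EE_z$ we have $|Y_{k+1}-x|\le3r_{k+1}$, and so $|H|\lesssim\beta_k(x)|\Delta_kf|$. Moreover,
$$F(x)-F(z)=\EE_xH-\EE_zH+(G(x)-G(z))\,\EE_z\Delta_kf.$$
Now \eqref{F} follows from \eqref{tv} and Lemma \ref{holder}(b). By Fubini's theorem, \eqref{F} and \eqref{schur},
\begin{align*}
\Big|\int F\,(U_k^*1-U_k1)\,d\mu\Big|&=\Big|\sum_{n_0\le n<k}\iint L_n(x-z)\,(F(z)-F(x))\,d\mu(x)\,d\mu(z)\Big|\\
&\lesssim\sum_{n<k}\Big(\frac{r_n}{r_k}\Big)^\tau\|\beta_k\|^2\lesssim\|\beta_k\|^2.
\end{align*}
Hence $|IV_k|\lesssim\|\beta_k\|^2$ in this case too. This proves \eqref{sum}. Continuous functions are dense in $L^2(\mu)$, so \eqref{goal} and the theorem follow.\qed

\section{Semiadditivity and removable singularities}\label{sec-end}

To finish we must return from $L^2$ estimates to bounded potentials. This part is standard in outline. The next lemma is proved with Tolsa's Calder\'on--Zygmund decomposition \cite{T1}, applied to point masses as in \cite{NTV1}. We give the details to show that the regularity in Lemma \ref{horm} is sufficient.

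\begin{lemma}\label{weak}
Let $E$ be compact, and let $\mu\in\Sigma(E)$ satisfy $\|T_\mu\|\le1$. If $\sigma$ is a real measure with finite support, then
$$\mu\{|K_n*\sigma|>\lambda\}\lesssim\|\sigma\|/\lambda\qquad\text{for all }n\in\Z,\ \lambda>0.$$
The same holds for the kernel $K_n(-x)$.
\end{lemma}

\begin{proof}
The proof is the same for both kernels. We may assume $\lambda=1$ and $\|\sigma\|<\mu(E)$. Let $\sigma$ have masses $v_j\ne0$ at distinct points $y_j$. By \eqref{trunc}, the operator $Uf=K_n*(f\mu)$ has norm at most $C$ on $L^2(\mu)$.

Let $F$ be the compact set of those $x\in E$ such that $|\sigma|(B(x,r))\le\mu(B(x,5r))$ for all $r>0$. By the $5r$-covering lemma, $\mu(E\setminus F)\le\|\sigma\|$, so $F\ne\emptyset$. As $\mu$ has no atoms, $\ell_j=\dist(y_j,F)>0$.

Put $C_2=20^{d+1}$. Let $B_j$ be the smallest of the balls $B(y_j,20^l\ell_j)$, $l\ge1$, that satisfies $\mu(20B_j)\le C_2\mu(B_j)$. It exists because $\mu$ is finite. The densities $\mu(B(y_j,r))/r^d$ of the smaller balls in this sequence decrease geometrically as the radius decreases. Hence
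\begin{equation}\label{near}
\int_{F\cap2B_j}|x-y_j|^{-d}\,d\mu(x)\lesssim1.
\end{equation}
Applying the definition of $F$ at a point of $F$ nearest to $y_j$, we also get
\begin{equation}\label{mass}
|\sigma|(3B_j)\le\mu(20B_j)\le C_2\,\mu(B_j).
\end{equation}

Order the balls by nondecreasing radius, and define inductively
$$H_j=\Big\{x\in B_j:\sum_{i<j}|f_i(x)|\le2C_2\Big\},\qquad f_j=\frac{v_j}{\mu(H_j)}\,\chi_{H_j}.$$
If $i<j$ and $B_i$ meets $B_j$, then $y_i\in3B_j$. So \eqref{mass} and Chebyshev's inequality give $\mu(H_j)\ge\mu(B_j)/2>0$. It follows that $|f_j|\le2C_2$ and $\sum_j|f_j|\le4C_2$. Therefore $f=\sum_jf_j$ satisfies $\|Uf\|^2\lesssim\|f\|^2\lesssim\|\sigma\|$.

We claim that
$$\int_F|v_jK_n(x-y_j)-Uf_j(x)|\,d\mu(x)\lesssim|v_j|.$$
Outside $2B_j$ this follows from Lemma \ref{horm}. On $F\cap2B_j$ it follows from \eqref{near} and from $\int_{2B_j}|Uf_j|\,d\mu\lesssim\mu(2B_j)^{1/2}\|f_j\|\lesssim|v_j|$. Summing over $j$ gives $\int_F|K_n*\sigma-Uf|\,d\mu\lesssim\|\sigma\|$, and Chebyshev's inequality finishes the proof.
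\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We proved $\gamma^s_\Theta\approx\gamma^s_{\Theta,+}$ in Section \ref{sec-comp}. Lemma \ref{known}(b) gives $\wt\gamma^s_{\Theta,+}\lesssim\gamma^s_{\Theta,+}$. Lemma \ref{known}(a) and Theorem \ref{l2} give $\gamma^s_{\Theta,+}\lesssim\gamma^s_{\rm op}$. It remains to prove $\gamma^s_{\rm op}\lesssim\wt\gamma^s_{\Theta,+}$. For this we dualize Lemma \ref{weak} in the manner of Davie and {\O}ksendal \cite{DO}.

Let $\mu\in\Sigma(E)$ be nonzero, with $\|T_\mu\|\le1$, and write $K_n^*(x)=K_n(-x)$. The set
$$\mathcal H=\Big\{h\in L^2(\mu):0\le h\le1,\ \int h\,d\mu\ge\mu(E)/2\Big\}$$
is convex and weakly compact. Fix $n$, and consider the convex set of functions $\phi=K_n*\sigma_1+K_n^**\sigma_2$, where $\sigma_1,\sigma_2$ have finite support and $\|\sigma_1\|+\|\sigma_2\|\le1$. By Lemma \ref{weak} there is a constant $C$ such that, for each of these $\phi$, the function $h=\chi_{\{|\phi|\le C/\mu(E)\}}$ lies in $\mathcal H$. It satisfies $\int\phi h\,d\mu\le C$. By the minimax theorem, a single $h_n\in\mathcal H$ satisfies this inequality for all $\phi$. In other words,
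$$\|K_n*(h_n\mu)\|_\infty\le C,\qquad\|K_n^**(h_n\mu)\|_\infty\le C.$$

Let $h\in\mathcal H$ be the weak limit of $h_n$ along a sequence $n\to-\infty$. For every test function $\psi$ we have $K_n*\psi\to K*\psi$ uniformly on $E$, and likewise for $K_n^*$. So the two potentials converge as distributions to $T(h\mu)$ and $T^*(h\mu)$, which are therefore bounded by $C$. Hence $\wt\gamma^s_{\Theta,+}(E)\gtrsim\int h\,d\mu\ge\mu(E)/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}, it suffices to prove (a) and (b) for $\gamma^s_{\rm op}$.

(a) Let $E\subset\bigcup_jE_j$ be compact, and let $\mu\in\Sigma(E)$ satisfy $\|T_\mu\|\le1$. Both conditions pass to restrictions of $\mu$ to compact sets. By inner regularity, $\mu(E_j)\le\gamma^s_{\rm op}(E_j)$. Hence $\mu(E)\le\sum_j\gamma^s_{\rm op}(E_j)$.

(b) Since $K(x',-t)=K(-x)$, the reflection turns each truncated operator into its adjoint. So it preserves $\gamma^s_{\rm op}$.

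(c) As $\Theta^s(P_s*\nu)=\nu$, the set $E$ is $s$-removable exactly when it supports no nonzero admissible distribution. In that case $\gamma^s_\Theta(E)=0$.

Conversely, let $\nu\ne0$ be admissible and supported on $E$, and choose a test function $\vphi$ with $\langle\nu,\vphi\rangle\ne0$. By Lemma \ref{known}(a), a multiple of $\vphi\nu$ has $d$-growth. By Theorem \ref{loc}, a nonzero multiple of $\vphi\nu$ satisfies \eqref{hyp} with $\Phi=(K_0,\eta)$. As in Section \ref{sec-comp}, Theorem \ref{comp} then produces a nonzero admissible positive measure on $E$. Thus $\gamma^s_\Theta(E)>0$. The last equivalence follows from $\gamma^s_\Theta\approx\gamma^s_{\rm op}$.
\end{proof}

\end{document}
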